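\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fol}{{\rm F}}

\title{Groups and measures with the Calder\'on--Zygmund property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a locally compact group with a proper invariant metric has
the Calder\'on--Zygmund property exactly when it has controlled F\o lner
pairs. Amenability alone is not enough. We also describe all measures with
this property on a class of metric spaces containing trees and connected
Lie groups. On connected solvable Lie groups the constant depends only on
the dimension.
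\end{abstract}

\section{Abstract Calder\'on--Zygmund criterion}

\begin{defn}[\cite{HS,Heb}]\label{CZ}
Let $(M,d)$ be a separable metric space with a Borel measure $\mu$ that is
positive and finite on balls. Write $B(X,r)=\{y: d(y,X)<r\}$.
A \emph{decomposition of $f\in L^1$ at height $\lambda$ with constant $C$}
is a representation $f=g+\sum f_i$, with sets $Q_i$, points $x_i$ and radii
$r_i>0$, in which
\begin{itemize}
\item $f_i$ vanishes off $Q_i$ and has integral zero, and
$Q_i\subset B(x_i,Cr_i)$,
\item $\sum\mu(B(Q_i,r_i))\leq C\norm{f}_1/\lambda$,
\item $\sum\norm{f_i}_1\leq C\norm{f}_1$, and $|g|\leq C\lambda$ almost
everywhere.
\end{itemize}
The space has the \emph{Calder\'on--Zygmund property} with constant $C$ if
such a decomposition exists whenever $\lambda>C\norm{f}_1/\mu(M)$ (the right
side being $0$ if $\mu(M)=\infty$).
\end{defn}

\begin{defn}
A metric space $M$ is \emph{sparsifiable} with constant $C$ if for every
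finite Borel measure $\nu$ and every $r>0$ there are countably many Borel
sets $Y_i$, of diameter at most $Cr$ and at mutual distances at least $r$,
such that $\nu(M)\leq C\sum\nu(Y_i)$.
\end{defn}

By a {\it metric group} we mean a locally compact group $G$ with a
right-invariant metric which induces the topology and has compact closed
balls. The measure $\mu$ on $G$ is always left Haar measure. We put
$|x|=d(x,e)$ and $B_r=B(e,r)$, so that $B(X,r)=B_rX$. We say that $G$
satisfies $\Fol(C)$ if for every $r>0$ there is a nonempty compact set $F$
with
$$
F\subset B_{Cr},\qquad \mu(B_rF)\leq C\mu(F).
$$

\begin{theo}\label{main}
For a metric group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has the Calder\'on--Zygmund property,
\item[(b)] $G$ satisfies $\Fol(C)$ for some $C$,
\item[(c)] $G$ is amenable and sparsifiable.
\end{itemize}
Each of the three constants is bounded in terms of any other one alone.
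\end{theo}

\begin{theo}\label{solv}
A connected solvable Lie group, with any right-invariant length metric
inducing its topology, has the Calder\'on--Zygmund property with a constant
that depends only on the dimension of the group.
\end{theo}

{\bf Remark} Hebisch \cite{Heb} proved (a) for connected amenable Lie groups
with optimal control metrics, with a constant depending on the group and on
the metric. He also showed that (a) forces amenability, by finding sets $A$
with $\mu(B_rA)\leq2\mu(A)$ for arbitrarily large $r$, with no bound on
their diameters. The other results known to us concern particular spaces:
solvable extensions of stratified groups \cite{HS,MOV,BL}, and flow measures
on such groups \cite{DLMV} and on trees \cite{LSTV}. For a word metric, (b)
says that $G$ has controlled F\o lner pairs in the sense of Tessera
\cite{Tes}. Sparsifiability is the metric sparsification property of
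\cite{CTWY}, with a linear bound on the diameters. For nilpotent groups with
optimal control metrics, Theorem \ref{solv} follows from uniform doubling
\cite{Heb,EGS2}.

\medskip
Theorem \ref{main} rests on a criterion that needs no group structure.

\begin{defn}
The measure $\mu$ has the \emph{filling property} with constant $C$ if for
every nonempty bounded $X\subset M$, every $r>0$ and every $V$ with
$$
\mu(B(X,r))\leq V\leq\mu(B(X,2r))
$$
there is a Borel set $E\subset B(X,Cr)$ with $\mu(E)\geq V/C$ and
$\mu(B(E,r/C))\leq CV$.
\end{defn}

\begin{theo}\label{crit}
On a sparsifiable space, a measure has the Calder\'on--Zygmund property if
and only if it has the filling property. The Calder\'on--Zygmund constant is
bounded in terms of the filling and sparsification constants alone.
\end{theo}

{\bf Remark} A space has finite Assouad--Nagata dimension if there are $n$
and $C$ such that, for every $r$, it is covered by $n+1$ families, each made
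of sets of diameter at most $Cr$ at mutual distances at least $r$. Such a
space is sparsifiable: take closures and keep the family of largest
$\nu$-measure. Doubling metric spaces and trees have finite dimension
\cite{LS}. So does every connected Lie group with an invariant optimal
control metric. At large scales such a metric is equivalent to a Riemannian
one, for which this is the theorem of Higes and Peng \cite{HP}, and at
bounded scales it is doubling. On all these spaces Theorem \ref{crit}
describes every measure with the Calder\'on--Zygmund property.

\medskip
The ``only if'' part holds in every space and is proved in Section
\ref{necsec}. For the ``if'' part we first check that it suffices to
decompose a fixed fraction of the mass.

\begin{lem}\label{fraction}
Let $K>1$. Suppose that whenever $h\geq0$ and $0<\norm{h}_1<\lambda\mu(M)$,
there is a Borel set $Z$ such that $\norm{h\one_Z}_1\geq\norm{h}_1/K$ and
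$h\one_Z$ has a decomposition at height $\lambda$ with constant $K$. Then
$M$ has the Calder\'on--Zygmund property with a constant depending only on
$K$.
\end{lem}

{\it Proof}: Splitting a function into four parts, we need only treat
$f\geq0$ with $0<\norm{f}_1<\lambda\mu(M)$. Put $\theta=(1-1/K)^{1/2}$ and
$h_0=f$. Apply the hypothesis to $h_n$ at height $\theta^n\lambda$, call the
resulting set $Z_n$, and put $h_{n+1}=h_n-h_n\one_{Z_n}$. Stop if
$h_{n+1}=0$. By induction
$$
\norm{h_n}_1\leq\theta^{2n}\norm{f}_1<\theta^n\lambda\mu(M),
$$
so every step is allowed and $f=\sum h_n\one_{Z_n}$ in $L^1$. Now add the
decompositions. The sum of the bounded parts is at most
$K\lambda\sum\theta^n$. The measures of the enlarged sets add up to at most
$K\lambda^{-1}\norm{f}_1\sum\theta^n$, and the norms of the $f_i$ to at most
$K\norm{f}_1$.
$\diamond$

\medskip
{\it Proof of the ``if'' part of \ref{crit}}: Let $C\geq2$ serve as both the
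filling and the sparsification constant. We verify the hypothesis of
\ref{fraction}. We may assume $\lambda=1$, so $\norm{h}_1<\mu(M)$. Put
$\nu=h\mu$.

If $\nu(\{h\leq4\})\geq\norm{h}_1/2$, we take $Z=\{h\leq4\}$ and
$g=h\one_Z$. Otherwise, by regularity of $\nu$, there is a closed bounded
set $X\subset\{h>4\}$ with $\nu(X)\geq\norm{h}_1/2$. Since $X$ is closed and
$\mu(X)\leq\nu(X)/4$, there is $s_0>0$ with $\mu(B(X,s_0))\leq\nu(X)/2$. Put
$s_k=2^ks_0$ for $k\geq0$.

{\bf Step} 1. We sort the mass by scale. Call a Borel set $Y\subset X$
{\it $k$-heavy} if $\mu(B(Y,s_k))\leq\nu(Y)$. A countable disjoint union of
$k$-heavy sets is $k$-heavy. Since $X$ is bounded and $\nu(X)<\mu(M)$, for
large $k$ only the empty set is $k$-heavy, and for those $k$ we put
$X_k=\emptyset$. By descending induction we choose $k$-heavy sets
$X_k\subset X\setminus\bigcup_{j>k}X_j$ such that
\begin{equation}\label{light}
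\nu(Y)\leq\mu(B(Y,s_k))\quad\hbox{for all Borel }
Y\subset X\setminus\bigcup_{j\geq k}X_j.
\end{equation}
To get $X_k$, remove $k$-heavy sets from $X\setminus\bigcup_{j>k}X_j$ one
after another, each time taking one whose $\nu$-measure is at least half of
the supremum available. Let $X_k$ be their union. Their $\nu$-measures tend
to $0$, so every $k$-heavy subset of what is left is $\nu$-null. This gives
(\ref{light}).

By (\ref{light}) with $k=0$, the set $X\setminus\bigcup X_k$ has
$\nu$-measure at most $\nu(X)/2$. Hence $\sum\nu(X_k)\geq\norm{h}_1/4$.

{\bf Step} 2. We treat a single scale. Let $X_k'\subset X_k$ be a Borel set
with $\nu(X_k')>\nu(X_k)/2$. Sparsify the restriction of $\nu$ to $X_k'$
with $r=2Cs_k$. This gives nonempty Borel sets $Y_{k,i}\subset X_k'$ of
diameter at most $2C^2s_k$, such that the sets $B(Y_{k,i},Cs_k)$ are
disjoint and
\begin{equation}\label{mass}
\sum_i\nu(Y_{k,i})\geq\frac{\nu(X_k)}{2C}.
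\end{equation}
Put $V_i=\max\{\nu(Y_{k,i}),\mu(B(Y_{k,i},s_k))\}$. Since $X_k$ is
$k$-heavy, $\sum V_i\leq2\nu(X_k)$. By (\ref{light}) for $k+1$ we have
$V_i\leq\mu(B(Y_{k,i},2s_k))$, so the filling property applies to $Y_{k,i}$,
$s_k$ and $V_i$. It yields sets $E_{k,i}\subset B(Y_{k,i},Cs_k)$,
necessarily disjoint, with $\mu(E_{k,i})\geq V_i/C\geq\nu(Y_{k,i})/C$. The
sets $Q_{k,i}=Y_{k,i}\cup E_{k,i}$ satisfy
\begin{equation}\label{cost}
\sum_i\mu(B(Q_{k,i},s_k/C))\leq(1+C)\sum_iV_i\leq3C\nu(X_k).
\end{equation}
Put $E_k=\bigcup_iE_{k,i}$.

{\bf Step} 3. We make the sets $E_k$ disjoint, working from large scales
down as in the covering argument of Lindenstrauss \cite{Lin}. Let $m$ be the
least integer with $2^m\geq2C^2$. Choose a residue class $J$ modulo $m$ with
$\sum_{k\in J}\nu(X_k)\geq\norm{h}_1/(4m)$. For $k\in J$, in descending
order, put
$$
X_k'=X_k\setminus\bigcup_{j\in J,\ j>k}B\Bigl(E_j,\frac{s_j}{2C}\Bigr).
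$$
If $\nu(X_k')>\nu(X_k)/2$, call $k$ {\it active} and carry out Step 2.
Otherwise put $E_k=\emptyset$. For active $j>k$ we have
$E_k\subset B(X_k',Cs_k)$ and $d(X_k',E_j)\geq s_j/(2C)\geq Cs_k$. So $E_k$
and $E_j$ are disjoint.

It remains to bound the mass thrown away. For active $j$ let
$$
W_j=B\Bigl(E_j,\frac{s_j}{2C}\Bigr)\cap\bigcup_{k\leq j-m}X_k.
$$
This set is empty if $j<m$. Otherwise (\ref{light}) applies to it with index
$j-m+1$. Since $s_{j-m+1}\leq s_j/(2C)$, we get from (\ref{cost})
$$
\nu(W_j)\leq\mu(B(E_j,s_j/C))\leq3C\nu(X_j).
$$
If $k\in J$ is not active, at least half of the $\nu$-measure of $X_k$ lies
in $\bigcup W_j$. The $X_k$ are disjoint, so
\begin{equation}\label{active}
\frac{\norm{h}_1}{4m}\leq\sum_{k\in J}\nu(X_k)
\leq7C\sum_{k\ {\rm active}}\nu(X_k).
\end{equation}

{\bf Step} 4. Let $Z$ be the union of the $Y_{k,i}$ over active $k$. By
(\ref{mass}) and (\ref{active}), $\nu(Z)\geq\norm{h}_1/(56mC^2)$. Put
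$$
g_{k,i}=\frac{\nu(Y_{k,i})}{\mu(E_{k,i})}\one_{E_{k,i}},\qquad
f_{k,i}=h\one_{Y_{k,i}}-g_{k,i},\qquad g=\sum g_{k,i}.
$$
Then $h\one_Z=g+\sum f_{k,i}$, and $0\leq g\leq C$ because the $E_{k,i}$ are
disjoint. Each $f_{k,i}$ has integral zero and vanishes off $Q_{k,i}$, and
$\sum\norm{f_{k,i}}_1\leq2\nu(Z)$. We attach to $Q_{k,i}$ the radius
$r_{k,i}=s_k/C$. Then $Q_{k,i}$ lies in the ball of radius $3C^3r_{k,i}$
about any point of $Y_{k,i}$. By (\ref{mass}) and (\ref{cost}),
$$
\sum\mu(B(Q_{k,i},r_{k,i}))\leq6C^2\nu(Z).
$$
So the hypothesis of \ref{fraction} holds with $K=56mC^3$.
$\diamond$

\section{Case of groups}

In this section we prove that (b) and (c) in Theorem \ref{main} are
equivalent and imply (a). Right translations are isometries, and
$\mu(Ag)=\Delta(g)\mu(A)$, where $\Delta$ is the modular function. For a
Borel set $A$ and a finite Borel measure $\nu$, Fubini's theorem gives
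\begin{equation}\label{average}
\int_G\nu(Ag^{-1})\,d\mu(g)=\int_G\mu(x^{-1}A)\,d\nu(x)=\mu(A)\nu(G).
\end{equation}

The next proof is a quantitative form of an exhaustion argument familiar in
coarse geometry, compare \cite{BNSWW}.

\begin{lem}\label{sparse}
If $G$ satisfies $\Fol(C)$, then it is sparsifiable with constant $2C$.
\end{lem}

{\it Proof}: Fix $r$ and $\nu$, and take $F$ as in $\Fol(C)$. Consider
families of Borel sets of positive $\nu$-measure, of diameter at most $2Cr$
and at mutual distances at least $r$, whose union $Y$ satisfies
$\nu(B_rY)\leq C\nu(Y)$. Such families are countable, and the inequality
passes to unions of chains. So there is a maximal family. Let $Y$ be its
union, and let $\nu'$ be the restriction of $\nu$ to $G\setminus B_rY$.

Suppose $\nu'\neq0$. Applying (\ref{average}) to $F$ and to $B_rF$, we find
$g$ with
$$
\nu'(Fg)>0,\qquad\nu'(B_rFg)\leq C\nu'(Fg).
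$$
Then $Fg\setminus B_rY$ can be added to the family, contrary to maximality.
Hence $\nu(G)=\nu(B_rY)\leq C\nu(Y)$.
$\diamond$

\medskip
In the following lemma, translates are selected as in the quasi-tilings of
Ornstein and Weiss \cite{OW}. A preliminary left translation keeps their
measures under control when $G$ is not unimodular.

\begin{lem}\label{fill}
If $G$ satisfies $\Fol(C)$, then $\mu$ has the filling property with
constant $6C$.
\end{lem}

{\it Proof}: Fix $X$, $r$ and $V$. Put $s=r/(2C)$ and choose a compact
$F\subset B_{r/2}$ with $0<\mu(B_sF)\leq C\mu(F)$. For $x\in X$ we have
$\mu(Fx)\leq\mu(B_rX)\leq V$.

Let $a$ minimize $\Delta$ on the closed ball of radius $3r$ about $e$. Balls
are symmetric, so $\Delta(a)\Delta(y)\leq1$ for $y\in B_{3r}$. Put
$W=aB_{2r}X$. Then $W\subset B_{5r}X$ and $\mu(W)=\mu(B_{2r}X)\geq V$.

Suppose that $Fg$ meets $W$. Then $g=u^{-1}abx$ with $u\in F$, $b\in B_{2r}$
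and $x\in X$, so
$$
\Delta(g)=\Delta(a)\Delta(u^{-1}b)\Delta(x)\leq\Delta(x).
$$
Thus $\mu(Fg)\leq V$. Moreover $Fg\subset B_{6r}X$. All such $g$ lie in a
bounded set, so the numbers $\mu(Fg)$ are bounded away from zero.

We build $E$ as a union of such translates, starting from the empty set. As
long as $\mu(E)<V/2$, formula (\ref{average}) for the restrictions of $\mu$
to $W$ and to $E$ provides $g$ with
$$
\mu(Fg\cap W)>2\mu(Fg\cap E).
$$
We add $Fg$ to $E$, which increases $\mu(E)$ by at least $\mu(Fg)/2$. After
finitely many steps $V/2\leq\mu(E)\leq3V/2$. If $Fg_1,\dots,Fg_n$ are the
translates used, then
$$
\mu(B_sE)\leq\sum\mu(B_sFg_i)\leq C\sum\mu(Fg_i)\leq2C\mu(E)\leq3CV.
$$
$\diamond$

\medskip
Lemmas \ref{sparse} and \ref{fill} and the ``if'' part of Theorem
\ref{crit} show that (b) implies (a).

\begin{lem}\label{bc}
Conditions (b) and (c) of Theorem \ref{main} are equivalent.
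\end{lem}

{\it Proof}: We use the F\o lner criterion in the form given in \cite{EG}:
$G$ is amenable if and only if for all $t,\varepsilon>0$ there is a
relatively compact Borel set $W$ with
$0<\mu(B_tW)\leq(1+\varepsilon)\mu(W)$.

Assume $\Fol(C)$ and take $F$ for $r=nt$. The sets $F_j=(B_t)^jF$,
$0\leq j\leq n$, lie in $B_rF$. So $\mu(B_tF_j)\leq C^{1/n}\mu(F_j)$ for
some $j<n$. As $n$ is arbitrary, $G$ is amenable. It is sparsifiable by
\ref{sparse}.

Now let $G$ be amenable and sparsifiable with constant $C$. Choose $W$ with
$0<\mu(B_rW)\leq2\mu(W)$, and sparsify the restriction of $\mu$ to $W$ at
distance $2r$. We get nonempty sets $Y_i\subset W$ of diameter at most
$2Cr$. The sets $B_rY_i$ are disjoint, so
$$
\sum\mu(B_rY_i)\leq2\mu(W)\leq2C\sum\mu(Y_i).
$$
Hence $\mu(B_rY_i)\leq2C\mu(Y_i)$ for some $i$. Translate $Y_i$ on the right
so that it contains $e$, and pass to a compact subset of at least half the
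measure. This gives $\Fol(4C)$.
$\diamond$

\medskip
{\bf Remark} For finitely generated groups of finite Assouad--Nagata
dimension, the implication from amenability to (b) is due to Erschler and
Mitrofanov \cite{EM}.

\begin{cor}
The following have the Calder\'on--Zygmund property:
\begin{itemize}
\item amenable closed subgroups of connected Lie groups, with the
restriction of a right-invariant optimal control metric,
\item polycyclic groups, the Baumslag--Solitar groups $BS(1,n)$ and the
lamplighter groups $A\wr\Z$ with $A$ finite, all with word metrics.
\end{itemize}
\end{cor}

Indeed, sparsifiability passes to closed subspaces, so groups of the first
kind satisfy (c). This case contains the main theorem of \cite{Heb}. Groups
of the second kind have controlled F\o lner pairs by \cite{Tes}, and for
$r\leq1$ one takes $F=\{e\}$.

\section{Reduction of solvable groups to the line}

Let $N$ be a closed normal subgroup of a metric group $G$, and let
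$\pi:G\to G/N$ be the projection. We give $N$ the restricted metric and
$G/N$ the metric with $|xN|=\min_{y\in xN}|y|$. Both are metric groups, and
$\pi(B_r)$ is the ball of radius $r$ in $G/N$. Haar measures are normalized
so that Weil's formula holds:
$$
\mu(A)=\int_{G/N}\mu_N(x^{-1}A\cap N)\,d\mu_{G/N}(xN).
$$
The restricted metric is usually not a length metric, so it matters that
Theorem \ref{main} allows general metrics. The first two lemmas follow the
usual proofs that amenability passes to quotients and extensions.

\begin{lem}\label{quot}
If $G$ satisfies $\Fol(C)$, then $G/N$ satisfies $\Fol(2C)$.
\end{lem}

{\it Proof}: Take $F$ for the radius $r$, and put
$$
\phi(xN)=\mu_N(x^{-1}F\cap N),\qquad\psi(xN)=\mu_N(x^{-1}B_rF\cap N).
$$
For $b\in B_r$ we have $\psi(bxN)\geq\phi(xN)$. Thus
$\pi(B_r)\{\phi>t\}\subset\{\psi>t\}$. By Weil's formula
$\int\psi\leq C\int\phi$, so for some $t>0$
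$$
\mu_{G/N}(\{\psi>t\})\leq C\mu_{G/N}(\{\phi>t\})\neq0.
$$
The set $\{\phi>t\}$ lies in $\pi(B_{Cr})$. A compact subset of it with at
least half the measure is as required.
$\diamond$

\begin{lem}\label{ext}
If $N$ satisfies $\Fol(C_1)$ and $G/N$ satisfies $\Fol(C_2)$, then $G$
satisfies $\Fol(5C_1C_2)$.
\end{lem}

{\it Proof}: Let $P\subset G/N$ be the set given by $\Fol(C_2)$ for the
radius $r$. Let $H\subset N$ be the set given by $\Fol(C_1)$ for the radius
$s=4C_2r$. Put
$$
S=\{x\in\pi^{-1}(P):|x|\leq C_2r\},\qquad F=SH.
$$
Then $F$ is compact, $F\subset B_{5C_1C_2r}$ and $\pi(S)=P$. For $x\in S$
the set $x^{-1}F\cap N$ contains $H$, so $\mu(F)\geq\mu_{G/N}(P)\mu_N(H)$.

Every coset that meets $B_rF$ has a representative $x\in B_rS$. Since
$B_rS\subset B_{s/2}$,
$$
x^{-1}B_rF\cap N=(x^{-1}B_rS\cap N)H\subset(B_s\cap N)H.
$$
Therefore
$$
\mu(B_rF)\leq\mu_{G/N}(\pi(B_r)P)\,\mu_N((B_s\cap N)H)\leq C_1C_2\mu(F).
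$$
$\diamond$

\medskip
For $\kappa\geq1$, we call a metric group {\it $\kappa$-connected} if, for
all $r>0$, each point of $B_r$ is joined to $e$ by a path in $B_{\kappa r}$.
This property passes to quotients.

\begin{lem}\label{line}
The group $\R$ with a $\kappa$-connected metric satisfies $\Fol(2\kappa)$.
\end{lem}

{\it Proof}: Let $a=\sup B_r$ and $F=[-a,a]$. Since $\pm a\in B_{2r}$, we
have $F\subset B_{2\kappa r}$. Also $B_r+F\subset[-2a,2a]$.
$\diamond$

\medskip
To pass to kernels we need the classical mountain climbing theorem, see
\cite{Whi}.

\begin{theo}\label{climb}
For $j=1,2$ let $u_j:[0,1]\to[a,b]$ be continuous, piecewise linear and
constant on no interval, with $u_j(0)=a$ and $u_j(1)=b$. Then there are
continuous maps $\sigma_j:[0,1]\to[0,1]$, fixing $0$ and $1$, such that
$u_1\circ\sigma_1=u_2\circ\sigma_2$.
\end{theo}

\begin{lem}\label{kernel}
Let $G$ be a $\kappa$-connected Lie group and $\pi$ a continuous
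homomorphism of $G$ onto $\R$. Then $N=\ker\pi$ is $(2\kappa+2)$-connected.
\end{lem}

{\it Proof}: Let $x\in N\cap B_r$, $x\neq e$. Join $e$ to $x$ by a path
$\gamma:[0,1]\to B_{\kappa r}$. Since $B_{\kappa r}$ is open, we may take
$\gamma$ to consist of finitely many arcs $t\mapsto\exp(tY)g$ with
$d\pi(Y)\neq0$. (Nearby points can be joined by at most two short arcs of
this kind.) Extend $\gamma$ to $[0,2]$ by $\gamma(1+t)=x\gamma(t)$. The
extended path lies in $B_{(\kappa+1)r}$. The function $u=\pi\circ\gamma$ is
piecewise linear and constant on no interval, and $u(1+t)=u(t)$.

Let $u$ attain its minimum at $t_0\in[0,1]$ and its maximum at
$t_1\in(t_0,t_0+1)$. Apply \ref{climb} to $u$ on $[t_0,t_1]$ and to $u$ on
$[t_1,t_0+1]$, the latter interval run backwards. We get continuous
functions $\alpha$, going from $t_0$ to $t_1$, and $\beta$, going from
$t_0+1$ to $t_1$, with $u\circ\alpha=u\circ\beta$. The path
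$$
\tau\mapsto\gamma(\beta(\tau))\,\gamma(\alpha(\tau))^{-1}
$$
lies in $N\cap B_{(2\kappa+2)r}$. It starts at
$\gamma(t_0+1)\gamma(t_0)^{-1}=x$ and ends at $e$.
$\diamond$

\medskip
{\it Proof of \ref{solv}}:

{\bf Step} 1. We claim that a simply connected solvable Lie group $G$ of
dimension $n$, with a $\kappa$-connected metric, satisfies
$\Fol(\Phi(n,\kappa))$, where
$$
\Phi(0,\kappa)=1,\qquad\Phi(n,\kappa)=10\kappa\,\Phi(n-1,2\kappa+2).
$$
This is trivial for $n=0$. If $n>0$, then $G=N\rtimes\R$ with $N$ connected,
simply connected and solvable. By \ref{kernel} and induction, $N$ satisfies
$\Fol(\Phi(n-1,2\kappa+2))$. By \ref{line}, $G/N$ satisfies $\Fol(2\kappa)$.
Lemma \ref{ext} now gives the claim.

{\bf Step} 2. Let $G$ and $d$ be as in the theorem, with $\dim G=n$. Lift
$d$ to a right-invariant length metric on the universal cover $\tilde G$.
Both spaces are locally compact and homogeneous, hence complete. By the
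Hopf--Rinow theorem their closed balls are compact. A length metric is
$1$-connected, so $\tilde G$ satisfies $\Fol(\Phi(n,1))$. Lifting of paths
shows that $d$ is the quotient metric. By \ref{quot}, $G$ satisfies
$\Fol(2\Phi(n,1))$, and the implication from (b) to (a) finishes the proof.
$\diamond$

\medskip
{\bf Remark} We do not know whether the constant depends only on the
dimension for all connected amenable Lie groups. Our induction stops at
groups with no homomorphism onto $\R$. For a fixed compact group, a bound
uniform over Riemannian metrics would follow from the uniform doubling
conjecture of \cite{EGS}, which is proved there for $SU(2)$.

\section{Necessity of the filling property}\label{necsec}

\begin{theo}\label{nec}
If $(M,d,\mu)$ has the Calder\'on--Zygmund property with constant $C\geq1$,
then $\mu$ has the filling property with a constant depending only on $C$.
\end{theo}

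As in the necessary condition of \cite{Heb}, we test a decomposition against
a slowly varying function. Here the function is built from the distance to
the complement of the exceptional set. This controls the location of the set
we find, and it works at every scale.

\medskip
{\it Proof}: Fix $X$, $r$ and $V$. If $\mu(M)\leq4C^2V$, we can take
$E=B(X,2r)$. So let $\mu(M)>4C^2V$.

Choose a sequence $(z_j)$ dense in $X$, and partition $B(X,2r)$ into Borel
sets $U_j\subset B(z_j,2r)$. Put
$$
f=\frac{4CV}{\mu(B(X,2r))}\sum_j\frac{\mu(U_j)}{\mu(B(z_j,r/2))}
\one_{B(z_j,r/2)}.
$$
Then $\norm{f}_1=4CV$, so there is a decomposition $f=g+\sum f_i$ at height
$1$. The set $\Omega=\bigcup B(Q_i,r_i)$ has measure at most $4C^2V$. In
particular $\Omega\neq M$. Put
$$
\delta(x)=d(x,M\setminus\Omega),\qquad\rho(x)=d(x,B(X,r/2)),
$$
$$
T=12C\log(1+4C),\qquad L=5e^{2T},
$$
$$
E=\{x\in B(X,Lr):\delta(x)\geq r/L\}.
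$$
We have $B(E,r/L)\subset\Omega$, so $\mu(B(E,r/L))\leq4C^2V$. It remains to
bound $\mu(E)$ from below.

Let
$$
w=\log\frac{\rho+\delta}{\delta}+\log^+\frac{\delta}{4r},\qquad
\phi=\max(0,1-w/T).
$$
The first term of $w$ is read as $0$ where $\rho=0$, and as $+\infty$ where
$\delta=0<\rho$. For $x,y\in Q_i$ we have $\delta(x)\geq r_i$, hence
$d(x,y)\leq2C\delta(x)$. Both $\delta$ and $\rho$ are $1$-Lipschitz, so each
of $\log\delta$ and $\log(\rho+\delta)$ oscillates on $Q_i$ by at most
$\log(1+4C)$. Thus $\phi$ oscillates on $Q_i$ by at most $1/(4C)$. Since
$\int f_i=0$,
\begin{equation}\label{n1}
\Bigl|\int\phi\,(f-g)\Bigr|\leq\frac1{4C}\sum\norm{f_i}_1\leq CV.
\end{equation}

Suppose that $\phi(x)>0$ and $x\notin B(X,r)$. Then $\rho(x)\geq r/2$, and
$w(x)<T$ gives
$$
e^{-T}\rho(x)<\delta(x)<4e^Tr.
$$
So $\delta(x)\geq r/L$ and $d(x,X)\leq\rho(x)+r/2<Lr$, that is, $x\in E$.
Hence
\begin{equation}\label{n2}
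\int\phi\,|g|\leq C\mu(B(X,r)\cup E)\leq CV+C\mu(E).
\end{equation}

Finally, if $\phi$ is not identically $1$ on $B(z_j,r/2)$, then $\delta>4r$
at some point of this ball. In that case $\delta>r$ on $U_j$, so
$U_j\subset E$. Since $V\leq\mu(B(X,2r))$, this yields
\begin{equation}\label{n3}
\int(1-\phi)f\leq4C\mu(E).
\end{equation}
Adding (\ref{n1}), (\ref{n2}) and (\ref{n3}), we get
$4CV\leq2CV+5C\mu(E)$. So $\mu(E)\geq2V/5$.
$\diamond$

\medskip
This completes the proof of Theorem \ref{crit}. We do not claim the converse
of \ref{nec} for spaces which are not sparsifiable. For groups no such
hypothesis is needed, as we now see.

\medskip
{\it End of the proof of \ref{main}}: Assume (a). By \ref{nec}, $\mu$ has
the filling property with some constant $C$. Apply it with $X=\{e\}$, radius
$Cr$ and $V=\mu(B_{Cr})$. We get $E\subset B_{C^2r}$ with
$\mu(B_rE)\leq CV\leq C^2\mu(E)$. Passing to a compact subset of at least
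half the measure gives $\Fol(2C^2)$.
$\diamond$

\begin{cor}
Among metric groups, the Calder\'on--Zygmund property passes to closed
subgroups and to quotients. If a closed normal subgroup $N$ and the quotient
$G/N$ have it, then so does $G$.
\end{cor}

For subgroups use (c). For the rest use \ref{quot} and \ref{ext}.

\begin{cor}
The metabelian group $\Z\wr\Z$, with a word metric, does not have the
Calder\'on--Zygmund property.
\end{cor}

{\it Proof}: Write the elements as $(a,t)$ with
$a=(a_j)\in\bigoplus_{\Z}\Z$ and $t\in\Z$, and let $e_j$ be the standard
basis. All word metrics are equivalent, so we use the generators $(e_0,0)$
and $(0,1)$. Then $|(a,t)|\geq\norm{a}_1$. For $1\leq j\leq n$ the element
$(ne_j,0)$ lies in $B_{4n}$, and left multiplication by it sends $(a,t)$ to
$(a+ne_j,t)$.

Suppose that $\Fol(C)$ holds, and take $F$ for $r=4n$. Consider the pairs
$((a,t),j)$ with $(a,t)\in F$, $1\leq j\leq n$ and $|a_j|\leq n/2$. Since
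$\norm{a}_1\leq4Cn$, there are at least $(n-8C)\mu(F)$ of them. Send such a
pair to $(b,t)=(a+ne_j,t)\in B_{4n}F$. We have $b_j\geq n/2$ and
$\norm{b}_1\leq(4C+1)n$, so each $(b,t)$ comes from at most $8C+2$ pairs.
Hence $n-8C\leq C(8C+2)$, which is false for large $n$.
$\diamond$

\begin{cor}
An infinite finitely generated group with the Calder\'on--Zygmund property
for a word metric has a finite index subgroup which maps onto $\Z$. In
particular, the first Grigorchuk group does not have the property, although
its growth is subexponential.
\end{cor}

{\it Proof}: By Theorem \ref{main} the group is amenable and has controlled
F\o lner pairs. Such pairs imply Shalom's property $H_{\rm FD}$
\cite[Corollary 3.13]{EZ}. An infinite finitely generated amenable group
with $H_{\rm FD}$ has a finite index subgroup mapping onto $\Z$ \cite{Sha}.
The first Grigorchuk group is an infinite torsion group, so it has no such
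subgroup.
$\diamond$

\end{document}
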